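\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\ck}{\mathsf{k}}
\newcommand{\cm}{\mathsf{m}}
\newcommand{\cg}{\mathsf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the nonlinear Jeans-type instability]{A short proof of the nonlinear Jeans-type instability for quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

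\begin{abstract}
C.~Liu proved that, for a quasilinear wave equation modelling the nonlinear Jeans instability, small compactly supported perturbations of a homogeneous solution blow up at a future endpoint of a null geodesic and almost blow up along a hypersurface. The original proof reaches a Fuchsian system through three changes of coordinates. We prove the theorem in the original coordinates, using only local existence and finite speed of propagation. The data are small near the boundary of their support, so the solution near the characteristic conoid agrees with solutions whose lifespans approach the blowup time. These solutions glue together. The argument removes the restrictions on the background, the wave speed and the convection vector, and it allows any smooth coefficient in the quadratic gradient term. An appendix shows that one weighted energy estimate also recovers the explicit domain constructed in the original proof.

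\vspace{2mm}
\noindent\textbf{Keywords:} blowup, quasilinear wave equations, Jeans instability, finite speed of propagation

\vspace{2mm}
\noindent\textbf{Mathematics Subject Classification:} Primary 35L05; Secondary 35A01, 35B44, 35L72
\end{abstract}

\maketitle

\section{Introduction}
Fix constants $\ck>0$, $\cm^2\le\ck$ and $\beta,\beta_0,t_0>0$, a vector $q\in\Rbb^n$, and smooth functions $\mathtt K^{ij}$ of $(t,\varrho,\partial_\mu\varrho)$. Let $\psi,\psi_0$ be functions on $\Rbb^n$ that vanish for $|x|\ge1$. We study two equivalent equations introduced by Liu \cite{Liu24}. The first is
\begin{equation}\tag{Eq.1}\label{Eq1}
\partial_\bt^2\varrho-\cg_1\Delta\varrho=\frac23\varrho(1+\varrho)-\frac13\partial_\bt\varrho+\frac43\frac{(\partial_\bt\varrho)^2}{1+\varrho}+\cg_1q^i\partial_i\varrho-\mathtt K^{ij}\partial_i\varrho\,\partial_j\varrho,
\end{equation}
where $\cg_1=\cm^2(\partial_\bt\varrho)^2/(1+\varrho)^2+4(\ck-\cm^2)(1+\varrho)$. In the time $t=e^\bt$ it becomes the equation in the Cauchy problem
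\begin{equation}\tag{Eq.2}\label{Eq2}
\begin{gathered}
\partial_t^2\varrho-\cg\Delta\varrho=\frac2{3t^2}\varrho(1+\varrho)-\frac4{3t}\partial_t\varrho+\frac43\frac{(\partial_t\varrho)^2}{1+\varrho}+\cg q^i\partial_i\varrho-\frac1{t^2}\mathtt K^{ij}\partial_i\varrho\,\partial_j\varrho,\\
\varrho|_{t=t_0}=\beta+\psi,\qquad \partial_t\varrho|_{t=t_0}=\beta_0+\psi_0,
\end{gathered}
\end{equation}
where
\[
\cg=\cg(t,\varrho,\partial_t\varrho)=\cm^2\frac{(\partial_t\varrho)^2}{(1+\varrho)^2}+4(\ck-\cm^2)\frac{1+\varrho}{t^2}.
\]

\begin{remark}[Motivation and goal]
The unknown $\varrho$ models the density contrast of a self-gravitating fluid in an expanding universe; see \cite{Peebles,Liu24}. Linear theory predicts growth like $t^{2/3}$. The main theorem of \cite{Liu24} shows that the nonlinear terms produce blowup instead. Our goal is a short, self-contained proof of that theorem.
\end{remark}

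\subsection{Reference ODE}
The spatially homogeneous solution of \eqref{Eq2} is given by
\begin{equation}\label{e:ode}
f''+\frac4{3t}f'=\frac2{3t^2}f(1+f)+\frac43\frac{(f')^2}{1+f},\qquad f(t_0)=\beta,\quad f'(t_0)=\beta_0 .
\end{equation}
We write $f_0=f'$ and let $[t_0,t_m)$ be the maximal interval of existence. Lemma \ref{l:kepler} shows that $t_m<\infty$ and that $f,f_0\to\infty$ as $t\to t_m$. We set $f=f_0=+\infty$ on $[t_m,\infty)$.

\subsection{Main Theorems}
The growth rates are expressed through the constants
\begin{gather*}
\mathtt A=\frac{3t_0}5\Bigl(\frac{t_0\beta_0}{(1+\beta)^2}-\frac23\frac\beta{1+\beta}\Bigr),\qquad
\mathtt B=-\frac3{5t_0^{2/3}}\Bigl(\frac\beta{1+\beta}+\frac{t_0\beta_0}{(1+\beta)^2}\Bigr),\qquad
\breve\beta=\frac{t_0\beta_0}{1+\beta}-1,\\
\mathtt C=\frac3{5t_0^{2/3}}\Bigl(\ln(1+\beta)+\frac{t_0\beta_0}{1+\beta}\Bigr),\qquad
\mathtt D=\frac{2t_0}5\Bigl(\ln(1+\beta)-\frac32\frac{t_0\beta_0}{1+\beta}\Bigr)
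\end{gather*}
and the functions
\[
P(t)=1+\frac{\mathtt A}t+\mathtt Bt^{2/3},\qquad Q(t)=\frac{\beta_0t_0^{4/3}}{1+\beta}\,t^{-1/3}-\breve\beta .
\]
The background wave speed, the radius of the characteristic conoid, and the depth inside the conoid are
\[
c(t)=\sqrt{\cg(t,f,f_0)},\qquad R(t)=1+\int_{t_0}^tc,\qquad d(t,x)=R(t)-|x| .
\]
They divide $[t_0,t_m)\times\Rbb^n$ into the \emph{inhomogeneous domain} $\mathcal I=\{d>0\}$ and the \emph{homogeneous domain} $\mathcal H=\{d\le0\}$. Throughout, $k>\frac n2+2$ is an integer and
\[
\N=\|\psi\|_{H^k}+\|\nabla\psi\|_{H^k}+\|\psi_0\|_{H^k}.
\]

\begin{theorem}[The main theorem for \eqref{Eq2}]\label{t:main}
For every sufficiently small $\delta_0>0$ there is a continuous radial function $\mathcal T(\cdot,\delta_0):\Rbb^n\to(t_0,t_m)$, smooth for $x\ne0$ and independent of $(\psi,\psi_0)$, such that
\begin{equation}\label{e:T}
\Gamma_{\delta_0}:=\{t=\mathcal T(x,\delta_0)\}\subset\mathcal I,\qquad
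\lim_{|x|\to\infty}\mathcal T(x,\delta_0)=t_m,\qquad
\lim_{\delta_0\to0+}\inf_x\mathcal T(x,\delta_0)=t_m,
\end{equation}
and the following holds. Let $\mathcal K=\{t_0\le t<\mathcal T(x,\delta_0)\}$, which contains $\mathcal H$. If $0<\sigma_0\le1$ and
\begin{equation}\label{e:small}
\N\le e^{-153/\delta_0}\sigma_0^2,
\end{equation}
then \eqref{Eq2} has a unique solution $\varrho\in C^2(\mathcal K)$. It is $C^2$ up to $\Gamma_{\delta_0}$, and
\begin{equation}\label{e:abs}
|(\varrho-f,\ \varrho_0-f_0,\ \nabla\varrho)|\le\sigma_0^2e^{-50/\delta_0}e^{-R(t)}\qquad\text{on }\mathcal K\cup\Gamma_{\delta_0}.
\end{equation}
Moreover, with
\[
\varepsilon=\min\bigl\{\tfrac12,\ \sigma_0^2e^{-50/\delta_0}e^{-x^1/2}\bigr\},\qquad \one_\pm=1\pm\varepsilon,\qquad t_\pm=t_0+\one_\pm\,(t-t_0),
\]
the solution has these properties.
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item\label{b1} On $\mathcal K\cap\mathcal I$,
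\begin{gather*}
\one_-f_0(t_-)\le\varrho_0\le\one_+f_0(t_+),\qquad \one_-f(t_-)\le\varrho\le\one_+f(t_+),\\
-\varepsilon\,(1+f(t_-))\le\varrho_i\le\varepsilon\,(1+f(t_+)).
\end{gather*}
As $t\to t_m$ in $\mathcal K$, we have $\varrho\to+\infty$, $\varrho_0\to+\infty$ and $\varrho_i\to0$, uniformly in $x$. In particular these limits hold at $p_m=(t_m,+\infty,0,\dots,0)$.
\item\label{b2} (Almost blowup.) As $\delta_0\to0+$, the infima of $\varrho$ and of $\varrho_0$ over $\Gamma_{\delta_0}$ tend to $+\infty$.
\item\label{b3} $\varrho\equiv f$ on $\mathcal H$.
\item\label{b4} On $\mathcal K\cap\mathcal I$, for $t>t_0$,
\begin{gather*}
\varrho\ge\one_-f(t_-)>\one_-\Bigl(\exp\bigl(\mathtt Ct_-^{2/3}+\mathtt Dt_-^{-1}\bigr)-1\Bigr),\\
\varrho\le\one_+f(t_+)<\frac32\Bigl(\frac1{P(t_+)}-1\Bigr)\quad\text{wherever }P(t_+)>0 .
\end{gather*}
\item\label{b5} On $\mathcal K\cap\mathcal I$, for $t>t_0$ and for either sign of $\breve\beta$,
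\[
\varrho\ge\one_-f(t_-)>\one_-\Bigl(\frac{1+\beta}{Q(t_-)^3}-1\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[The main theorem for \eqref{Eq1}]\label{t:main1}
Pose \eqref{Eq1} at $\bt=\ln t_0$ with $\varrho=\beta+\psi$ and $\partial_\bt\varrho=t_0(\beta_0+\psi_0)$. Then Theorem \ref{t:main} holds for this problem, with $t=e^\bt$ and $\varrho_0=e^{-\bt}\partial_\bt\varrho$.
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{r:compare}
These results are \cite[Theorems 1.2 and 1.1]{Liu24}, and the constant $C$ there is now $1$. We do not need positivity of $\psi,\psi_0$, or the assumptions of \cite{Liu24} that
\[
\text{(A1) } t_0^2\beta_0^2\ge4\beta(1+\beta)^2,\qquad \text{(A2) } q=|q|e_1,\ 3<|q|<100,\qquad\text{(A3) }\ck=\tfrac14 .
\]
A few of the formulas printed there cannot be taken literally, and we have adjusted them as follows.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
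\item The lower bound in \ref{b4} is printed without $\mathtt Dt_-^{-1}$. This term is present in the ODE estimate \cite[Theorem B.1]{Liu24} from which the bound is taken, and it cannot be dropped. Indeed $\mathtt Ct_0^{2/3}+\mathtt D/t_0=\ln(1+\beta)$, and (A1) forces $\mathtt D<0$, so the printed inequality fails near $t_0$.
\item The upper bound in \ref{b4} is negative when $P(t_+)<0$, so it needs the stated restriction. The strict lower bounds are equalities at $t=t_0$.
\item The time $t_+$ can exceed $t_m$, and $\one_-$ would be negative for very negative $x^1$. This is why we extend $f,f_0$ by $+\infty$ and cap $\varepsilon$ at $\frac12$. For $\delta_0\le1$ the cap is inactive on $x^1\ge-98/\delta_0$, while the region built in \cite{Liu24} lies in $x^1\ge-1/\delta_0$. Estimate \eqref{e:abs} involves neither convention.
\item The Sobolev norms of the data are taken on $\Rbb^n$. The proof in \cite{Liu24} also uses this regularity across $|x|=1$.
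\end{enumerate}
\end{remark}

The theorem of \cite{Liu24} does not prescribe $\mathcal T$, but its proof produces an explicit lens-shaped domain. Near $p_m$ our $\mathcal K$ may be thinner than that lens. The next result covers the whole lens (see Remark \ref{r:lens}). It requires control of $\mathtt K^{ij}$ at large arguments:
\begin{enumerate}[label=(K)]
\item\label{K} For some $r>0$, the functions $Z\mapsto\mathtt K^{ij}\bigl(t,\,f+(1+f)Z_0,\,f_0(1+Z_1),\,(1+f)Z'\bigr)$ and each of their derivatives in $Z=(Z_0,Z_1,Z')$ are bounded for $t_0\le t<t_m$ and $|Z|\le r$.
\end{enumerate}
Constant coefficients satisfy \ref{K}. A hypothesis of this kind is implicit in \cite[\S4.6]{Liu24}, where a matrix containing $\mathtt K^{ij}$ must extend to the singular time.

\begin{theorem}[An explicit domain]\label{t:half}
Assume (A2), (A3) and \ref{K}, and put $s=R(t)-1$. There are $\epsilon_\star,C>0$ such that, if $L\ge0$ and $e^{51L}\N\le\epsilon_\star$, then \eqref{Eq2} has a $C^2$ solution on $\mathcal P_L=\{s-x^1\le L\}$. It equals $f$ on $\mathcal H\cap\mathcal P_L$ and satisfies
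\begin{equation}\label{e:half}
\Bigl|\frac\varrho f-1\Bigr|+\Bigl|\frac{\varrho_0}{f_0}-1\Bigr|+\frac{|\nabla\varrho|}{1+f}\le C\N e^{50s-51x^1}.
\end{equation}
If \eqref{e:small} holds with $\sigma_0\le1$ and $\delta_0$ small, one may take $L=2/\delta_0$. The right-hand side is then at most $C\sigma_0^2e^{-52/\delta_0}e^{-x^1/2}$, and the bounds for $\varrho$ and $\varrho_0$ in \ref{b1}, \ref{b4} and \ref{b5} hold on $\mathcal P_L$.
\end{theorem}

Theorem \ref{t:half} plays no part in the proofs of Theorems \ref{t:main} and \ref{t:main1}.

\subsection{Related works}
The proof in \cite{Liu24} compactifies time by a transformation that depends on the solution. It then tilts and compactifies space and applies the Fuchsian theory of Oliynyk \cite{Oliynyk} and Beyer, Oliynyk and Olvera-Santamar\'{\i}a \cite{BOO}. Liu and Shi \cite{LiuShi} use the same method for other coefficients. We know of no other proof. For stable ODE-type blowup in a different class of quasilinear wave equations, see Speck \cite{Speck}.

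Our ingredients are classical. Localizing ODE blowup by finite speed of propagation is a standard device; see \cite{Alinhac}. Existence in a neighborhood of an entire characteristic hypersurface was proved, for characteristic initial value problems, by Luk \cite{Luk} and by Cabet, Chru\'sciel and Tagne Wafo \cite{CCW}. Proposition \ref{p:collar} is an elementary instance of that principle, and we prove it directly. The substitution in Lemma \ref{l:kepler} is the spherical collapse model \cite{GunnGott,Peebles}. The bounds in Lemma \ref{l:bounds} are due to Liu \cite{Liu22}, and we include short proofs. The exponential weight and the use of a cutoff in Appendix \ref{s:half} are adapted from \cite[\S4]{Liu24}.

\subsection{Overviews, ideas and outlines}
On each interval $[t_0,T]$ with $T<t_m$ the equation is regular near $f$, so sufficiently small perturbations survive until time $T$. The difficulty is that the admissible size shrinks as $T\to t_m$, while the data are fixed.

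The data vanish outside the unit ball. Cutting them off to the shell $1-\eta\le|x|\le1$ therefore gains a factor $\eta$, at the cost of one derivative. For each $T$ we choose $\eta(T)$ so small that the truncated data give a solution up to time $T$. In a collar along the conoid, this solution does not depend on the truncation. The union of these collars reaches $t_m$, and it is the domain we need.

In \S\ref{s:ode} we treat the ODE. In \S\ref{s:hyp} we prove uniqueness and stability on compact time intervals. The gluing is done in \S\ref{s:collar}, and \S\ref{s:proof} deduces the main theorems. Appendix \ref{s:half} proves Theorem \ref{t:half}. Appendix \ref{s:tools} states the textbook results that we use.

\subsection{Notations}
Repeated spatial indices are summed, $\varrho_0=\partial_t\varrho$, $\varrho_i=\partial_i\varrho$, and $d_+=\max\{d,0\}$. Solutions are understood to satisfy $\varrho>-1$. We write $A\sim B$ if $A/B\to1$ as $t\to t_m$. Constants may depend on $n$, $k$, the equation and $f$, but not on $\psi,\psi_0,\sigma_0,\delta_0$ or $L$. We fix a smooth $\chi:\Rbb\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

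\section{Analysis of the reference equation}\label{s:ode}
In this section a dot denotes $t\,\frac d{dt}$. With $W=\ln(1+f)$ and $h=(1+f)^{-1/3}$, equation \eqref{e:ode} takes each of the forms
\begin{equation}\label{e:forms}
\ddot f=\frac23f(1+f)-\frac13\dot f+\frac43\frac{\dot f^2}{1+f},\qquad
\ddot W+\frac13\dot W=\frac23f+\frac13\dot W^2,\qquad
\ddot h+\frac13\dot h=-\frac29fh .
\end{equation}

\begin{lemma}\label{l:kepler}
We have $t_m<\infty$, $f\ge\beta$ and $\inf f_0>0$. As $t\to t_m$, the functions $f$, $f_0$ and $R$ tend to $+\infty$. Moreover $a=t^{2/3}h$ satisfies
\begin{equation}\label{e:asym}
a\to0,\qquad W'\sim2a^{-3/2},\qquad c\sim2\sqrt\ck\,a^{-3/2}.
\end{equation}
\end{lemma}
\begin{proof}
At a first zero of $f'$, equation \eqref{e:ode} would give $f''>0$, which is impossible. Thus $f_0>0$ and $f\ge\beta$.

We have $1+f=t^2a^{-3}$, and the last equation in \eqref{e:forms} becomes $a''=-\frac29a^{-2}$. Hence $\mathcal E=(a')^2-\frac4{9a}$ is constant, and the solution continues as long as $a$ stays positive. Suppose that $a'$ never becomes negative. Then $a$ exists for all $t\ge t_0$. At $t_0$ we have $0\le a'<2a/(3t_0)$, so
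\[
\mathcal E<\frac4{9a(t_0)}\Bigl(\frac1{1+\beta}-1\Bigr)<0 .
\]
It follows that $a\le4/(9|\mathcal E|)$. Then $a''$ is bounded above by a negative constant, a contradiction. So $a'$ becomes negative, and by concavity $a$ reaches zero at a finite time $t_m$.

Conservation of $\mathcal E$ gives $a'\sim-\frac23a^{-1/2}$. Now \eqref{e:asym} follows from
\[
W'=\frac2t-\frac{3a'}a,\qquad c^2=\cm^2(W')^2+4(\ck-\cm^2)a^{-3}.
\]
In particular $f\to\infty$ and $f_0=(1+f)W'\to\infty$, so $\inf f_0>0$. Finally $c\sim\sqrt\ck\,W'$ and $W\to\infty$, so $R\to\infty$.
\end{proof}

\begin{lemma}\label{l:bounds}
For $t_0<t<t_m$,
\[
\ln(1+f)>\mathtt Ct^{2/3}+\mathtt Dt^{-1},\qquad \frac1{1+f}>P(t),\qquad 0<\Bigl(\frac{1+\beta}{1+f}\Bigr)^{1/3}<Q(t).
\]
Moreover $P\le0$ on $[t_m,\infty)$.
\end{lemma}
\begin{proof}
The operator $\mathcal Lv=\ddot v+\frac13\dot v-\frac23v$ annihilates $t^{2/3}$ and $t^{-1}$. If $v(t_0)=v'(t_0)=0$, then
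\[
v(t)=\frac35\int_{t_0}^t\Bigl[\Bigl(\frac t\tau\Bigr)^{2/3}-\frac\tau t\Bigr]\mathcal Lv(\tau)\,\frac{d\tau}\tau ,
\]
and the kernel is positive. By \eqref{e:forms},
\[
\mathcal LW=\tfrac23(e^W-1-W)+\tfrac13\dot W^2>0,\qquad \mathcal L(1-e^{-W})=-\tfrac23e^{-W}\dot W^2<0 .
\]
The functions $\mathtt Ct^{2/3}+\mathtt Dt^{-1}$ and $1-P$ have the same Cauchy data at $t_0$ as $W$ and $1-e^{-W}$, respectively. This proves the first two bounds. The last equation in \eqref{e:forms} gives $(t^{4/3}h')'<0$. Integrating twice yields $h<h(t_0)Q$, which is the third bound.

Letting $t\to t_m$ in the second bound gives $P(t_m)\le0$. The function $t^2P'=-\mathtt A+\frac23\mathtt Bt^{5/3}$ is decreasing and is negative at $t_0$. So $P$ decreases on $[t_0,\infty)$.
\end{proof}

The next lemma converts relative error bounds into the inequalities of Theorem \ref{t:main}\ref{b1}. It needs a short argument, because $f_0$ is not always increasing.

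\begin{lemma}\label{l:dilate}
Let $\mu=\frac12\min\{t_0/t_m,\frac13\}$. For $F\in\{f,f_0\}$, $t_0\le t<t_m$, $0\le\varepsilon\le\frac12$ and $t_\pm=t_0+(1\pm\varepsilon)(t-t_0)$,
\[
(1-\varepsilon)F(t_-)\le(1-\mu\varepsilon)F(t),\qquad (1+\mu\varepsilon)F(t)\le(1+\varepsilon)F(t_+).
\]
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{e:claim}
1+(t-t_0)F'/F\ge2\mu\quad\text{on }[t_0,t_m).
\end{equation}
This is clear for $F=f$. For $F=f_0$ the left-hand side equals $t_0/t+(1-t_0/t)\ddot f/\dot f$, so the claim holds wherever $\ddot f\ge0$.

Suppose $\ddot f(t)<0$, and put $X=\dot f/(1+f)$. At any zero of $\ddot f$, the first equation in \eqref{e:forms} gives $X<\frac14$, and its derivative gives
\[
\dddot f=\dot f\bigl(\tfrac23(1+2f)-\tfrac43X^2\bigr)>0 .
\]
So $\ddot f$ can only cross zero upward, and $\ddot f<0$ on all of $[t_0,t]$. Hence $f(t)\ge\dot f(t)\ln(t/t_0)$. Since $\ddot f\ge\frac23f-\frac13\dot f$, we also have $2f(t)<\dot f(t)$. Therefore $t<2t_0$. Using $\ddot f\ge-\frac13\dot f$, the left-hand side of \eqref{e:claim} is at least $\frac12-\frac16=\frac13$. This proves the claim.

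Let $\Phi(\lambda)=\lambda F(t_0+\lambda(t-t_0))$. By \eqref{e:claim}, $\lambda\Phi'/\Phi\ge2\mu$ wherever $\Phi$ is finite. So $\lambda^{-2\mu}\Phi(\lambda)$ is nondecreasing. The lemma now follows from $(1-\varepsilon)^{2\mu}\le1-\mu\varepsilon$ and $(1+\varepsilon)^{2\mu}\ge1+\mu\varepsilon$.
\end{proof}

\section{Symmetric hyperbolic formulation}\label{s:hyp}
Put $u=\varrho-f$ and $U=(u,u_t,\nabla u)$. Subtracting \eqref{e:ode} from \eqref{Eq2} gives
\begin{equation}\label{e:u}
u_{tt}=G(t,U)\Delta u+N(t,U),\qquad G(t,0)=c(t)^2,\quad N(t,0)=0,
\end{equation}
where $G=\cg(t,f+u,f_0+u_t)$ and $N$ are smooth for $t_0\le t<t_m$ and $u>-1-f$. The explicit form of $N$ will not matter. Set
\[
r_0=\tfrac12\min\{1,\beta,\inf f_0\}.
\]
For $|U|\le r_0$ we have $G>0$. We may therefore fix a smooth function $\Lambda>0$ on $[t_0,t_m)$ with
\begin{equation}\label{e:Lambda}
\sqrt{G(t,U)}\le c(t)+\Lambda(t)|U|\qquad\text{for }|U|\le r_0 .
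\end{equation}

\subsection{Domains of determinacy}
\begin{lemma}\label{l:cone}
Let $r\in C^1([t_0,T])$ with $r'>0$, and let $\Omega=\{t_0\le t\le T,\ |x|\ge r(t)\}$. Let $\gamma\in C^1(\Omega)$ be positive and bounded, with $\sqrt\gamma\le r'(t)$ where $|x|=r(t)$. Suppose that $z\in C^2(\Omega)$ has zero Cauchy data at $t_0$, and that on each compact subset of $\Omega$
\[
|z_{tt}-\gamma\Delta z|\le C(|z|+|z_t|+|\nabla z|).
\]
Then $z=0$ on $\Omega$.
\end{lemma}
\begin{proof}
Let $b=\sup\sqrt\gamma$, take $\rho$ large, and set $\Sigma_t=\{r(t)\le|x|\le\rho-b(t-t_0)\}$. On the compact region swept out by $\Sigma_t$, the density $e=z^2+z_t^2+\gamma|\nabla z|^2$ satisfies
\[
\partial_te-\dv(2\gamma z_t\nabla z)\le Ce,\qquad |2\gamma z_t\nabla z|\le\sqrt\gamma\,e .
\]
Each boundary sphere of $\Sigma_t$ moves into $\Sigma_t$ with speed at least $\sqrt\gamma$; the inner sphere is absent while $r<0$. So the boundary terms are nonpositive, and $\frac d{dt}\int_{\Sigma_t}e\le C\int_{\Sigma_t}e$ for almost every $t$. Apply Gr\"onwall's inequality and let $\rho\to\infty$.
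\end{proof}

\begin{corollary}\label{c:unique}
Let $T<t_m$, and let $\ell\in C^1([t_0,T])$ satisfy $\ell\ge0$ and $\ell'\le-\Lambda\ell$. Let $u,\tilde u$ be $C^2$ solutions of \eqref{e:u} on $\Omega=\{t_0\le t\le T,\ d\le\ell(t)\}$ with the same Cauchy data there. If $|U|\le\min\{r_0,d_+\}$ on $\Omega$, then $u=\tilde u$.
\end{corollary}
\begin{proof}
Take $r=R-\ell$, $\gamma=G(t,U)$ and $z=u-\tilde u$. Where $|x|=r(t)$ we have $|U|\le\ell$, so \eqref{e:Lambda} gives $\sqrt\gamma\le c+\Lambda\ell\le r'$. Also
\[
z_{tt}-\gamma\Delta z=\bigl(G(t,U)-G(t,\tilde U)\bigr)\Delta\tilde u+N(t,U)-N(t,\tilde U),
\]
which is $O(|U-\tilde U|)$ on compact sets. Lemma \ref{l:cone} applies.
\end{proof}

\subsection{Stability on compact time intervals}
Writing $U=(v,p,w)$, equation \eqref{e:u} becomes
\begin{equation}\label{e:sys}
\partial_tU=(0,\ G\dv w,\ \nabla p)+F,
\end{equation}
with $F=(p,N,0)$. This system has the symmetrizer $\diag(1,G^{-1},I_n)$. It preserves the constraint $w=\nabla v$, so its $C^1$ solutions with such data give $C^2$ solutions of \eqref{e:u}. For an integer $m>\frac n2+1$ define
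\[
\langle U,\tilde U\rangle_G=\sum_{|\alpha|\le m}\int\Bigl(\partial^\alpha v\,\partial^\alpha\tilde v+G^{-1}\partial^\alpha p\,\partial^\alpha\tilde p+\partial^\alpha w\cdot\partial^\alpha\tilde w\Bigr)dx .
\]
Any system of the form \eqref{e:sys} with $b^{-1}\le G\le b$ obeys the energy inequality
\begin{equation}\label{e:energy}
\frac12\frac d{dt}\langle U,U\rangle_G\le\langle U,F\rangle_G+C_b\bigl(\|\partial_tG\|_{L^\infty}+\|\nabla G\|_{H^{m-1}}\bigr)\|U\|_{H^m}^2,
\end{equation}
where $G$ is regarded as a function of $(t,x)$. To see this, apply $\partial^\alpha$ to \eqref{e:sys}. The principal terms contribute $\int\dv(\partial^\alpha p\,\partial^\alpha w)=0$. The remaining terms come from $F$, from $\partial_tG^{-1}$, and from $[\partial^\alpha,G]\dv w$, which is bounded by \eqref{e:calc}. For $H^m$ solutions the computation is justified by the usual mollification, and \eqref{e:energy} holds in integrated form.

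\begin{lemma}\label{l:slab}
There is a locally bounded function $M>0$ on $[t_0,t_m)$ with the following property. Let $U_0=(u_0,u_1,\nabla u_0)$ vanish for $|x|\ge1$, and suppose $M(T)\|U_0\|_{H^{k-1}}\le1$. Then \eqref{e:u} has a solution $u\in C^2([t_0,T]\times\Rbb^n)$ with data $(u_0,u_1)$, and
\[
|U|\le\min\bigl\{r_0M(T)\|U_0\|_{H^{k-1}},\ d_+\bigr\}.
\]
\end{lemma}
\begin{proof}
Let $m=k-1>\frac n2+1$, and let $C_S$ be a Sobolev constant for which $|U|+|\nabla U|\le C_S\|U\|_{H^m}$. Consider the local solution given by Theorem \ref{t:local}. While $t\le T$ and $C_S\|U\|_{H^m}<r_0$, the composition estimate \eqref{e:calc} and the system \eqref{e:sys} bound $G^{\pm1}$, $\|\partial_tG\|_{L^\infty}$, $\|\nabla G\|_{H^{m-1}}$ and $\|F\|_{H^m}/\|U\|_{H^m}$ by a constant that depends only on $T$. By \eqref{e:energy} and Gr\"onwall's inequality,
\[
C_S\|U(t)\|_{H^m}\le C_T\|U_0\|_{H^m},
\]
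where $C_T\ge C_S$ can be taken nondecreasing in $T$. Put $M(T)=2C_T/r_0$. The right-hand side is then at most $r_0/2$. So the solution extends to $[t_0,T]$, and
\[
|U|+|\nabla U|\le r_0M(T)\|U_0\|_{H^m}\le1 .
\]
Apply Corollary \ref{c:unique} with $\ell=0$, taking the zero solution as the first of the two solutions. This gives $U=0$ where $d\le0$. Since $|\nabla U|\le1$, we obtain $|U|\le d_+$.
\end{proof}

\section{Constructing the solution along the characteristic conoid}\label{s:collar}
\subsection{Truncating the data}
\begin{lemma}\label{l:cut}
For every $\eta>0$ there are data $(\psi^\eta,\psi_0^\eta)$ that agree with $(\psi,\psi_0)$ for $|x|\ge1-\eta$ and satisfy
\[
\|(\psi^\eta,\psi^\eta_0,\nabla\psi^\eta)\|_{H^{k-1}}\le C_0\,\eta\,\N,
\]
with $C_0$ independent of $\eta$.
\end{lemma}
\begin{proof}
For $\eta>\frac14$ keep the original data. For $\eta\le\frac14$ multiply them by $\chi_\eta(x)=\chi((1-|x|)/\eta)$. The products are supported in the shell $S=\{1-2\eta\le|x|\le1\}$, and $|\partial^\alpha\chi_\eta|\le C\eta^{-|\alpha|}$.

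Let $v\in H^1(\Rbb^n)$ vanish for $|x|\ge1$. Integrating inward along a ray gives
\[
|v(\rho\theta)|^2\rho^{n-1}\le2\eta\int_\rho^1|\nabla v(\rho'\theta)|^2(\rho')^{n-1}d\rho'\qquad(1-2\eta\le\rho\le1,\ |\theta|=1).
\]
Hence $\|v\|_{L^2(S)}\le2\eta\|\nabla v\|_{L^2(S)}$. If $v\in H^{j+1}$, iteration gives $\|\partial^\alpha v\|_{L^2(S)}\le C\eta^{j+1-|\alpha|}\|v\|_{H^{j+1}}$ for $|\alpha|\le j$. By Leibniz' rule,
\[
\|\chi_\eta v\|_{H^j}\le C\eta\|v\|_{H^{j+1}} .
\]
Apply this to $v=\psi$ with $j=k$, and to $v=\psi_0$ with $j=k-1$.
\end{proof}

\subsection{Gluing}
\begin{proposition}\label{p:collar}
Let $\omega:[t_0,t_m)\to(0,1]$ be continuous. There is a smooth decreasing function $\zeta>0$ on $[t_0,t_m)$, independent of $(\psi,\psi_0)$, with the following property. If $L>0$ and $L\N\le1$, then \eqref{e:u} with data $(\psi,\psi_0)$ has a $C^2$ solution on
\[
\mathcal D_L=\{(t,x)\in[t_0,t_m)\times\Rbb^n:\ d(t,x)<L\zeta(t)\},
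\]
and
\begin{equation}\label{e:collar}
|U|\le\min\{r_0L\N\omega(t),\ d_+\}.
\end{equation}
For each $L'\in(0,L]$ it is the only $C^2$ solution on $\mathcal D_{L'}$ with these data.
\end{proposition}
\begin{proof}
Choose a smooth increasing function $M_1\ge C_0M/\omega$ on $[t_0,t_m)$, and set
\[
\eta(t)=\frac L{M_1(t)},\qquad \xi(t)=\exp\Bigl(-\int_{t_0}^t\Lambda\Bigr),\qquad \zeta=\frac\xi{M_1}.
\]
Then $L\zeta=\eta\xi$ and $\zeta'\le-\Lambda\zeta$.

For $t_0<T<t_m$, let $U_0^T$ be the data of Lemma \ref{l:cut} with $\eta=\eta(T)$. They satisfy
\[
M(T)\|U_0^T\|_{H^{k-1}}\le C_0M(T)\eta(T)\N\le L\N\omega(T)\le1 .
\]
Lemma \ref{l:slab} gives a solution $u^T$ on $[t_0,T]\times\Rbb^n$ with
\begin{equation}\label{e:uT}
|U^T|\le\min\{r_0L\N\omega(T),\ d_+\}.
\end{equation}
Restrict it to
\[
\Omega_T=\{t_0\le t\le T,\ d\le\eta(T)\xi(t)\}.
\]
The base of $\Omega_T$ is $\{|x|\ge1-\eta(T)\}$, and there $u^T$ has the original data $(\psi,\psi_0)$. If $T<T'$, then
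\[
\Omega_T\cap\Omega_{T'}=\{t_0\le t\le T,\ d\le\eta(T')\xi(t)\}.
\]
Corollary \ref{c:unique} with $\ell=\eta(T')\xi$ shows that $u^T=u^{T'}$ on this set. So the $u^T$ define a single function $u$ on $\bigcup_T\Omega_T$.

Let $(t,x)\in\mathcal D_L$, so that $d<\eta(t)\xi(t)$. For all $T>t$ close to $t$, the set $\Omega_T$ is a neighborhood of $(t,x)$ in $[t_0,t_m)\times\Rbb^n$. Thus $u$ is a $C^2$ solution on $\mathcal D_L$. Letting $T\downarrow t$ in \eqref{e:uT} gives \eqref{e:collar}. Uniqueness follows from Corollary \ref{c:unique} with $\ell=L''\zeta$, for all $L''<L'$ and $T<t_m$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s:proof}
\subsection{The proof of Theorem \ref{t:main}}
Take $\mu$ from Lemma \ref{l:dilate}, and apply Proposition \ref{p:collar} with
\[
\omega=\mu e^{-R},\qquad L=e^{103/\delta_0}.
\]
By \eqref{e:small}, $L\N\le\sigma_0^2e^{-50/\delta_0}\le1$. We obtain a solution $\varrho=f+u$ on $\mathcal D_L$ with
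\begin{equation}\label{e:final}
|U|\le r_0\mu\,\sigma_0^2e^{-50/\delta_0}e^{-R(t)},\qquad U=0\ \text{ on }\mathcal H .
\end{equation}

\subsubsection{Step $1$: The hypersurface}
The function $r_{\delta_0}=R-\frac12L\zeta$ is smooth and has positive derivative. It tends to $+\infty$ at $t_m$ by Lemma \ref{l:kepler}. For $\delta_0$ small we have $r_{\delta_0}(t_0)<0$, so we may define
\[
\mathcal T(x,\delta_0)=r_{\delta_0}^{-1}(|x|)\in(t_0,t_m).
\]
Then $\mathcal K=\mathcal D_{L/2}$ and $\Gamma_{\delta_0}=\{d=\frac12L\zeta\}\subset\mathcal I\cap\mathcal D_L$. Clearly $\mathcal T\to t_m$ as $|x|\to\infty$. For fixed $T<t_m$ and $\delta_0$ small enough we have $r_{\delta_0}(T)<0$, so $\mathcal T>T$ everywhere. This proves \eqref{e:T}. Existence, uniqueness, regularity up to $\Gamma_{\delta_0}$, estimate \eqref{e:abs} and property \ref{b3} follow from Proposition \ref{p:collar} and \eqref{e:final}.

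\subsubsection{Step $2$: The blowup statements}
As $t\to t_m$ we have $f,f_0,R\to\infty$. So \eqref{e:abs} gives the limits in \ref{b1}. On $\Gamma_{\delta_0}$ we have $\varrho\ge f(t)-1$ and $\varrho_0\ge f_0(t)-1$. By \eqref{e:T}, $t\to t_m$ uniformly on $\Gamma_{\delta_0}$ as $\delta_0\to0+$. This proves \ref{b2}.

\subsubsection{Step $3$: The pointwise bounds}
On $\mathcal I$ we have $R\ge1$ and $R>|x|$, so $e^{-R}\le\min\{\frac12,e^{-x^1/2}\}$. Thus \eqref{e:final} gives $|U|\le r_0\mu\varepsilon$. Since $r_0\le\min\{1,f,f_0\}$,
\[
|\varrho-f|\le\mu\varepsilon f,\qquad |\varrho_0-f_0|\le\mu\varepsilon f_0,\qquad |\nabla\varrho|\le\varepsilon .
\]
Lemma \ref{l:dilate} now gives the inequalities in \ref{b1}. Lemma \ref{l:bounds}, evaluated at $t_-\in(t_0,t_m)$, gives \ref{b5} and the lower bound in \ref{b4}. If $P(t_+)>0$, the same lemma shows that $t_+<t_m$ and $f(t_+)<1/P(t_+)-1$. Since $\one_+\le\frac32$, the upper bound in \ref{b4} follows. \qed

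\subsection{The proof of Theorem \ref{t:main1}}
For $t=e^\bt$ we have $\partial_\bt=t\partial_t$, $\partial_\bt^2=t^2\partial_t^2+t\partial_t$ and $\cg_1=t^2\cg$. So \eqref{Eq1} is the equation in \eqref{Eq2} multiplied by $t^2$, and the data correspond. The coefficients $\mathtt K^{ij}$ remain smooth in the new variables. Apply Theorem \ref{t:main}. \qed

\appendix

\section{An explicit domain of existence}\label{s:half}
\begin{proof}[The proof of Theorem \ref{t:half}]
\emph{Step $1$: Normalizing the equation.}
By Lemma \ref{l:kepler}, $s=R(t)-1$ ranges over $[0,\infty)$. Put $y=\ln(1+\varrho)-W$ and $Y=(y,y_s,\nabla y)$, and let
\[
\kappa_1=\frac{W'}c,\qquad \kappa_2=\frac{1+f}{t^2c^2},\qquad \kappa_3=\frac{c'}{c^2}+\frac4{3tc},
\]
where primes denote $t$-derivatives. Divide \eqref{Eq2} by $1+\varrho$, subtract the equation for $W$, and use $\partial_t=c\,\partial_s$. This gives $y_{ss}=\mathsf G(s,Y)\Delta y+\mathsf N(s,Y)$, where
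\begin{align*}
\mathsf G&=\cm^2(\kappa_1+y_s)^2+(1-4\cm^2)\kappa_2e^y,\qquad \mathsf G(s,0)=1,\\
\mathsf N&=\tfrac23\kappa_2(e^y-1)+\bigl(\tfrac23\kappa_1-\kappa_3\bigr)y_s+\tfrac13y_s^2+\mathsf G\,\bigl(|q|\partial_1y+|\nabla y|^2\bigr)-\kappa_2e^y\mathtt K^{ij}\partial_iy\,\partial_jy .
\end{align*}
Since $\ck=\frac14$, \eqref{e:asym} and \eqref{e:forms} give
\[
c\sim a^{-3/2},\qquad W''\sim2a^{-3},\qquad (a^{-3})'\sim2a^{-9/2}.
\]
Differentiating $c^2=\cm^2(W')^2+(1-4\cm^2)a^{-3}$ then gives $c'/c^2\to1$. Therefore $(\kappa_1,\kappa_2,\kappa_3)\to(2,1,1)$, and
\[
\partial_s\kappa_1=\frac{W''}{c^2}-\kappa_1\frac{c'}{c^2},\qquad \partial_s\kappa_2=\kappa_2\Bigl(\kappa_1-\frac2{tc}-\frac{2c'}{c^2}\Bigr)
\]
are bounded. The original variables are recovered from
\begin{equation}\label{e:back}
1+\varrho=(1+f)e^y,\qquad \varrho_0=f_0e^y(1+y_s/\kappa_1),\qquad \nabla\varrho=(1+f)e^y\nabla y .
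\end{equation}
By Taylor's formula, $\mathsf N=\mathsf B(s,Y)\cdot Y$ with $\mathsf B(s,0)\to(\frac23,\frac13,|q|e_1)$ as $s\to\infty$. By \ref{K} and \eqref{e:back}, the functions $\mathsf G$, $\partial_s\mathsf G$, $\mathsf B$ and their $Y$-derivatives are bounded for small $|Y|$, uniformly in $s$.

\emph{Step $2$: The cutoff and the weight.}
Let $\phi=\chi(s-x^1-L+1)$, which equals $1$ on $\mathcal P_L$. It suffices to solve
\begin{equation}\label{e:trunc}
y_{ss}=\mathsf G(s,\phi Y)\Delta y+\mathsf B(s,\phi Y)\cdot Y\qquad\text{on }[0,\infty)\times\Rbb^n .
\end{equation}
Write $Y=e^{50s-51x^1}V$ with $V=(v,p,w)$. Then $\phi Y=\varpi V$, where $\varpi=\phi\,e^{50s-51x^1}$. On the support of $\phi$ we have $50s-51x^1\le51(L+1)$. So each space-time derivative of $\varpi$ is bounded by $Ce^{51L}$. The first-order form of \eqref{e:trunc} is
\begin{equation}\label{e:V}
\partial_sV=\bigl(0,\ \mathsf G(s,\varpi V)\dv w,\ \nabla p\bigr)+\mathbb B(s,\varpi V)V,
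\end{equation}
where
\[
\mathbb B(s,Z)V=-50V+\bigl(p,\ \mathsf B(s,Z)\cdot V-51\,\mathsf G(s,Z)w_1,\ -51p\,e_1\bigr).
\]
The limit $\mathbb B_\infty=\lim_{s\to\infty}\mathbb B(s,0)$ satisfies
\begin{equation}\label{e:neg}
V\cdot\mathbb B_\infty V=-50|V|^2+\tfrac53vp+\tfrac13p^2-(102-|q|)\,pw_1\le-\tfrac1{12}|V|^2 .
\end{equation}
Here we used $0<102-|q|\le99$, $|pw_1|\le\frac12(p^2+w_1^2)$ and $\frac53|vp|\le\frac{25}3v^2+\frac1{12}p^2$.

\emph{Step $3$: The energy estimate.}
The data are small and supported in the unit ball, so $\|V(0)\|_{H^k}\le C\N$. Let $\nu(s)=e^{51L}\|V(s)\|_{H^k}$, and suppose that $\nu\le\nu_\star$ for a small constant $\nu_\star$. By \eqref{e:V}, $\|\partial_sV\|_{L^\infty}\le C\|V\|_{H^k}$. Hence
\[
\|\varpi V\|_{H^k}+\|\partial_s(\varpi V)\|_{L^\infty}\le C\nu .
\]
Since $\mathsf G(s,0)=1$, the function $\mathsf G=\mathsf G(s,\varpi V)$ satisfies
\[
\|\mathsf G-1\|_{H^k}+\|\partial_s\mathsf G\|_{L^\infty}\le C\nu,\qquad\text{and likewise}\quad \|\mathbb B(s,\varpi V)-\mathbb B(s,0)\|_{H^k}\le C\nu .
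\]
Use \eqref{e:energy} with $m=k$, and apply \eqref{e:neg} to each $\partial^\alpha V$. This gives
\[
\frac12\frac d{ds}\langle V,V\rangle_{\mathsf G}\le\Bigl(-\frac1{12}+|\mathbb B(s,0)-\mathbb B_\infty|+C\nu\Bigr)\|V\|_{H^k}^2 .
\]
Choose $\nu_\star$ so that $C\nu_\star\le\frac1{24}$. The bracket is then bounded, and it is nonpositive after a fixed time independent of $L$. Thus $\|V(s)\|_{H^k}\le C_1\N$, with $C_1$ independent of $s$ and $L$. If $C_1\epsilon_\star<\nu_\star$, the bound $\nu<\nu_\star$ persists, and Theorem \ref{t:local} gives a global solution.

\emph{Step $4$: Conclusion.}
The constraint $\nabla y=e^{50s-51x^1}w$ propagates, so $y$ is a $C^2$ solution of \eqref{e:trunc}. It satisfies $|Y|\le C\N e^{50s-51x^1}$, which is at most $C\epsilon_\star$ on $\mathcal P_L$. So \eqref{e:back} gives \eqref{e:half}. On compact sets $|y_{ss}-\Delta y|\le C|Y|$, and Lemma \ref{l:cone} gives $y=0$ for $|x|\ge1+s$.

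Finally, assume \eqref{e:small} and let $L=2/\delta_0$. Then $e^{51L}\N\le e^{-51/\delta_0}\le\epsilon_\star$ for small $\delta_0$. On $\mathcal P_L$ we have $x^1\ge-L$, so
\[
50s-51x^1\le50L-x^1\le\frac{101}{\delta_0}-\frac{x^1}2 .
\]
The right-hand side of \eqref{e:half} is therefore at most $C\sigma_0^2e^{-52/\delta_0}e^{-x^1/2}$. For small $\delta_0$ this is at most $\mu\varepsilon$. Lemmas \ref{l:dilate} and \ref{l:bounds} give the remaining assertions, as in \S\ref{s:proof}.
\end{proof}

\begin{remark}[The lens of \cite{Liu24}]\label{r:lens}
In terms of the compactified time $\tau$ and the constants $A,B$ of \cite[\S2.1]{Liu24}, put
\[
s_0=\frac2A|\ln(-\tau)|=3\ln\Bigl(1+\frac23B\int_{t_0}^t(t')^{-2/3}\varrho(1+\varrho)^{-1/3}dt'\Bigr).
\]
The formula for the top of the lens in \cite[Appendix A.3]{Liu24} gives $s_0\le51(\tilde\zeta^1+1/\delta_0)$ on the lens, where $\tilde\zeta^1=x^1-\frac{50}{51}s_0$. Equivalently, $s_0-x^1\le1/\delta_0$.

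On the lens $\varrho$ is comparable to $f$. The integrand is then comparable to $a^{-2}=-\frac92a''$, so $s_0=-\frac32\ln a+O(1)$. Conservation of $\mathcal E$ gives $c+\frac32a'/a=O(a^{-1/2})$, which is integrable in $t$. So $s=-\frac32\ln a+O(1)$ as well. Hence the lens lies in $\mathcal P_{2/\delta_0}$ for small $\delta_0$.
\end{remark}

\section{Local theory of symmetric hyperbolic systems}\label{s:tools}
The following standard results can be found in \cite{Kato}, \cite[Chapter 2]{Majda} and \cite[Chapters 13 and 16]{Taylor}. Let $m>\frac n2+1$ be an integer.

\begin{theorem}\label{t:local}
Consider the system $\partial_tU=A^i(t,x,U)\partial_iU+F(t,x,U)$ with $F(t,x,0)=0$. Suppose that there is a symmetric, uniformly positive matrix $S(t,x,U)$ for which every $SA^i$ is symmetric. Suppose also that $S$, $A^i$ and $F$ are smooth on $[T_0,T_1]\times\Rbb^n\times\{|U|\le r\}$, with bounded derivatives of every order. Then data $U_0\in H^m$ with $\sup|U_0|<r$ give a unique solution
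\[
U\in C([T_0,T];H^m)\cap C^1([T_0,T];H^{m-1})
\]
for some $T>T_0$. The solution extends to $[T_0,T_1]$ if, on its maximal interval of existence, $\sup\|U\|_{H^m}<\infty$ and $\sup|U|<r$.
\end{theorem}

We also use the embedding $H^m\subset C^1_b$, the fact that $H^m$ is an algebra, and the estimates
\begin{equation}\label{e:calc}
\|\Phi(Z)-\Phi(0)\|_{H^m}\le C\|Z\|_{H^m},\qquad
\|[\partial^\alpha,G]v\|_{L^2}\le C\|\nabla G\|_{H^{m-1}}\|v\|_{H^{m-1}}\quad(|\alpha|\le m).
\end{equation}
In the first estimate $\Phi$ is smooth on a closed ball about $0$ that contains the values of $Z$. The constant depends on that ball and on bounds for finitely many derivatives of $\Phi$.

\end{document}
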